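# A change of basis splits $BPGL\langle1\rangle\wedge BPGL\langle1\rangle$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Morris–Petersen–Tatum splitting of $BPGL\langle1\rangle\wedge BPGL\langle1\rangle$ into Adams covers and Eilenberg–Mac Lane spectra. The cellular chain complex of this module is a Koszul complex over $\mathbb Z_{(p)}[v_1]$. A change of basis splits the complex, and the inclusion of each summand lifts to spectra for formal reasons. The proof uses no spectral sequence and no Ext computation. It works over every field of characteristic different from $p$, and before $p$-completion.

## 1. Introduction

Fix a prime $p$ and a field $F$ with $\operatorname{char}F\ne p$. In $SH(F)$, let $L=BPGL\langle1\rangle$ be the $p$-local truncated Brown–Peterson spectrum, and let $H=H\mathbb F_p$. A *shift* of $X$ means any $\Sigma^{a,b}X$.

**Theorem.** *There is an equivalence of left $L$-modules*
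$$L\wedge L\;\simeq\;\bigvee_{k\ge0}\Sigma^{2k(p-1),\,k(p-1)}L^{\langle\nu_p(k!)\rangle}\;\vee\;V,$$
*where $L^{\langle n\rangle}$ is the $n$th Adams cover in a minimal $H$-Adams resolution of $L$, and $V$ is a wedge of shifts of $H$.*

**Previous results.** In topology, the splitting is due to Mahowald [Ma] and Kane [Ka], and its formulation with Adams covers to Davis–Gitler–Mahowald [DGM] and Lellmann [Le]. Li, Petersen and Tatum [LPT] proved a $C_2$-equivariant version and the $2$-complete case $F=\mathbb R$.

The best previous motivic result known to me is the main theorem of Morris, Petersen and Tatum [MPT]. It is the statement above after $p$-completion, for $F=\mathbb C,\mathbb R,\mathbb F_q$. Their proof has four main stages:

1. It develops a Whitehead theorem for motivic Margolis homology.
2. It decomposes $H_{**}L$ into Brown–Gitler comodules, and these into lightning flash modules and free modules.
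3. It computes Ext between all pairs of lightning flash modules, in cases depending on $F$ and $p$.
4. It analyzes the differentials of a relative Adams spectral sequence. Over finite fields this uses calculations of Quillen and Soulé.

**What is new.** We replace these stages by a change of basis in one chain complex (Proposition 5) and a short lifting lemma (Lemma 2). There are no cases, since the complex does not depend on $F$. We use neither the topological splitting nor any lemma of [MPT] or [LPT].

The result is also stronger. It holds $p$-locally, and over all fields of characteristic $\neq p$, an extension that [MPT] proposes as future work. Completing at $p$ gives their theorem.

**Borrowed ideas.** Our cellular chain functor is Bondarko's weight complex [Bo], and we index homotopy groups by Chow degree, as in [BKWX]. Baker and Richter [BR] studied the topological cooperations using a Koszul complex. The congruence (4) below is a form of the familiar relation $v_1t_n^p\equiv v_1^{p^n}t_n$, and our generators $s_n$ imitate the iterated Fermat quotients that generate the $p$-local numerical polynomials. Step 2 of Proposition 5 is the classical Margolis homology argument for vector spaces [Ad, III.16], which we give in full.

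## 2. Notation and standard inputs

Write $X(n)=\Sigma^{2n,n}X$ and $X\{k\}=X(k(p-1))$. Put
$$\pi_jX=\bigoplus_n\pi_{2n+j,n}X .$$
This group is graded by the *weight* $n$, and $|a|$ denotes the weight of $a$. Call $X$ *connective* if $\pi_jX=0$ for $j<0$. A *free* $L$-module is a wedge of modules $L(n)$.

Let $M=MGL_{(p)}$, and let $\mathbb L=\mathbb Z_{(p)}[a_1,a_2,\dots]$ be the $p$-local Lazard ring, with $|a_i|=i$. Take $a_{p^n-1}=v_n$ to be the Hazewinkel generators, and let the other $a_i$ generate the kernel of Quillen's retraction $\mathbb L\to BP_*$. Then
$$L=M/(a_i: i\neq p-1),\tag{1}$$
the colimit of the finite smash products over $M$ of the modules $M/a_i$. Put
$$v=v_1,\qquad R=\mathbb Z_{(p)}[v]=\mathbb L/(a_i:i\ne p-1),\qquad \mathfrak m=(p,v).$$

We use four standard inputs.

**(A) The ring $L$.** The spectrum $L$ is the effective Adams summand of $p$-local algebraic $K$-theory (for $p=2$, it is $kgl_{(2)}$), and so is an $E_\infty$-ring [Sp], [NSØ2, Theorem 5.1]. This is also the model used in [MPT]. It is connective, with $\pi_0L=R$ and zero slice $L/v=H\mathbb Z_{(p)}$, by the Hopkins–Morel–Hoyois theorem [Ho, §§7–8], [LT]. It is oriented, with formal group law classified by $\mathbb L\to R$. Passing to the zero slice gives an $E_\infty$-map $L\to H$ [GRSØ], and $H\simeq L/p\wedge_LL/v$ as an $L$-module.

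In $L\wedge L$, the module structure comes from the left factor. We use (1) only for the underlying spectrum of the right factor.

**(B) Oriented homology of $M$** [NSØ1, §6]. For $E=L$ or $H$, the $E$-module $E\wedge M$ is free on the monomials in classes $b_i$ of weight $i\ge1$, and $\pi_0(E\wedge M)=(\pi_0E)[b_1,b_2,\dots]$. The map $\eta:\mathbb L\to\pi_0(E\wedge M)$ coming from the right factor classifies the formal group law obtained from that of $E$ by the coordinate change
$$f(T)=T+\sum_i b_iT^{i+1}.$$

**(C) Formal group laws** [Ad, Part II], [Ra, Appendix A2]. In $R[b]=R[b_1,b_2,\dots]$ we have
$$\eta(a_i)\equiv a_i+\lambda_ib_i \pmod{b_1,\dots,b_{i-1}}.\tag{2}$$
Here $\lambda_i\in\mathbb Z_{(p)}$ is $p$ times a unit if $i+1$ is a power of $p$, and is a unit otherwise. Each $\eta(v_n)$ vanishes in $\mathbb F_p[b]$. The formal group law over $R$ has $[p](T)\equiv vT^p \pmod p$.

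**(D) Weight complexes** [Bo, Theorem 4.3.2], [So, Corollary 3.5], [Ao, §4]. Let $\mathcal D$ be a stable symmetric monoidal $\infty$-category, generated under finite limits and colimits by a full additive subcategory $\mathcal A$. Suppose that $\mathcal A$ contains the unit, is closed under tensor products and retracts, and satisfies $[A,\Sigma^iA']=0$ for $A,A'\in\mathcal A$ and $i>0$. Then $\mathcal A\to\operatorname{Ho}\mathcal A$ extends to an exact symmetric monoidal functor from $\mathcal D$ to bounded chain complexes in $\operatorname{Ho}\mathcal A$.

## 3. Cellular chains and lifting

Let $\mathcal C$ be the localizing subcategory of $L$-modules generated by the $L(n)$. Let $D(R)$ be the derived $\infty$-category of weight-graded $R$-modules. We use the notation $\{k\}$ there too.

**Lemma 1.** *There is a colimit-preserving symmetric monoidal functor $\Phi:\mathcal C\to D(R)$ that restricts to $\pi_0$ on free modules. It has the following properties.*

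*(a) For connective $X$, the Hurewicz map $\pi_jX\to h_j(\Phi X)$ to the homology of $\Phi X$ is bijective for $j=0$ and surjective for $j=1$.*

*(b) A map $g$ between connective objects is an equivalence if $\Phi g$ is.*

*Proof.* By (A), the functor $\pi_0$ identifies the homotopy category of finite free $L$-modules with the category of finite free graded $R$-modules. This respects the symmetry because $L$ is oriented. Finite projective graded $R$-modules are free and $L$ is connective, so (D) applies. The $L(n)$ are compact, so the resulting functor extends to $\mathcal C$ by filtered colimits.

By the usual process of killing homotopy groups, a connective $X$ is built from cells $\Sigma^jL(n)$ with $j\geq0$. Its $1$-skeleton $X^1$ is the cofiber of a map $F_1\to F_0$ of free modules. The exact sequence
$$\pi_1X^1\to\pi_0F_1\to\pi_0F_0\to\pi_0X^1\to0$$
proves (a) for $X^1$. Attaching higher cells leaves $\pi_0$ and $h_0$ unchanged and replaces $h_1$ by a quotient. This proves (a).

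For (b), the cofiber of $g$ is connective and is killed by $\Phi$. By (a) and induction on $j$, all its groups $\pi_j$ vanish. It lies in $\mathcal C$, so it is zero. ∎

We need two examples. First, $\Phi H$ is the Koszul complex on $(p,v)$, so $\Phi H\simeq\mathbb F_p$. Second, for $n\ge0$ define
$$L_n=\operatorname{cofib}\Big(\bigvee_{i=1}^nL\{i\}\longrightarrow\bigvee_{i=0}^nL\{i\}\Big),\qquad y_i\longmapsto px_i-vx_{i-1},\tag{3}$$
where $y_i$ and $x_i$ are the generators of the source and target. The complex $\Phi L_n$ is the standard free resolution of the ideal $\mathfrak m^n$, with $x_i\mapsto p^{n-i}v^i$. Thus $\Phi L_n\simeq\mathfrak m^n$. We check in §6 that $L_n$ is the Adams cover $L^{\langle n\rangle}$.

**Lemma 2.** *Let $X\in\mathcal C$ be connective.*

*(a) Every map $\mathfrak m^n\{k\}\to\Phi X$ in $D(R)$ lifts to a map $L_n\{k\}\to X$.*

*(b) If $H\wedge_LX$ is a wedge of shifts of $H$, then every map $\Sigma^j\mathbb F_p\{k\}\to\Phi X$ lifts to a map $\Sigma^jH\{k\}\to X$.*

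*Proof.* (a) Write $L_n\{k\}$ as the cofiber of a map $F_1\to F_0$ of free modules. The functor $\Phi$ maps the exact sequence
$$[\Sigma F_1,X]\to[L_n\{k\},X]\to[F_0,X]\to[F_1,X]$$
to the corresponding sequence for $D(R)$. By Lemma 1(a), this comparison is surjective at the first term and bijective at the last two. Hence it is surjective at the second.

(b) The module $H=L/p\wedge_LL/v$ is dualizable, and its dual $H^\vee$ is a shift of $H$. Since $\Phi$ is monoidal, the claim amounts to surjectivity of the Hurewicz map of $H^\vee\wedge_LX$. This module is a wedge of shifts of $H$. The Hurewicz map of $H$ is surjective because $\Phi H=\mathbb F_p=\pi_0H$. ∎

## 4. The chain complex of $L\wedge L$

By (2), the elements $\eta(a_i)$ with $i+1$ not a power of $p$, together with the $b_{p^n-1}$, are polynomial generators of $R[b]$. Killing the first family leaves a polynomial ring
$$P=R[t_1,t_2,\dots],$$
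where $t_n$ is the image of $b_{p^n-1}$. Let $w_n\in P$ be the image of $\eta(v_n)$.

**Lemma 3.** *The module $L\wedge L$ is a connective object of $\mathcal C$, and $\Phi(L\wedge L)$ is equivalent to the Koszul complex of $P$ on $w_2,w_3,\dots$. Moreover, $H\wedge_L(L\wedge L)=H\wedge L$ is a wedge of shifts of $H$ as an $H$-module.*

*Proof.* By (1), $L\wedge L$ is a sequential colimit of total cofibers of cubes, each cube a face of the next. The vertices are free modules $(L\wedge M)(n)$, and the edges multiply by the $\eta(a_i)$ with $i\ne p-1$. So $L\wedge L$ is connective and lies in $\mathcal C$.

Applying $\Phi$ gives commutative cubes of ordinary $R$-modules. Hence $\Phi(L\wedge L)$ is the Koszul complex of $R[b]$ on these $\eta(a_i)$. Those with $i+1$ not a power of $p$ form a regular sequence with quotient $P$, which gives the stated complex.

Likewise, $H\wedge L$ is obtained from the ring $H\wedge M$ by coning off the same elements. Coning off those that are polynomial generators leaves the free $H$-module on the monomials in the $t_n$. The remaining elements $\eta(v_n)$ are zero in $\pi_0(H\wedge M)$ by (C). Coning off each of them replaces a module $Y$ by the wedge of $Y$ and a shift of $Y$. ∎

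The $w_n$ are complicated, but we do not need formulas for them.

**Lemma 4.** *There are polynomial generators $s_1,s_2,\dots$ of $P$ over $R$, with $|s_n|=p^n-1$, such that the Koszul complex on $w_2,w_3,\dots$ is isomorphic to the Koszul complex on*
$$r_n=p\,s_{n+1}-v\,\big(s_n^p-v^{p^n-1}s_n\big),\qquad n\ge1.$$

*Proof.* Let $I_n=(t_1,\dots,t_n)$, with $I_0=0$, and let $J=(w_2,w_3,\dots)$. By (2) and induction on $i$, the image of $b_i$ in $P$ lies in $I_{n-1}$ whenever $i<p^n-1$. So (2) gives
$$w_1\equiv v \pmod p,\qquad w_n\equiv \text{unit}\cdot p\,t_n\pmod{I_{n-1}}\quad(n\ge2).$$

In $P/(pP+J)$, the map $\eta$ therefore agrees with the map induced by $\mathbb L\to R$. Over this ring, $f(T)$ is thus an automorphism of the formal group law, and it commutes with $[p](T)=vT^p$. Comparing coefficients in $vf(T)^p=f(vT^p)$ gives $vb_i^p=v^{i+1}b_i$. It follows that
$$v\,a^p\equiv v^{|a|+1}a\pmod{pP+J}\qquad\text{for every homogeneous }a\in P.\tag{4}$$
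Indeed, (4) holds for scalars, for $v$ and for the $b_i$, and it is preserved by products and homogeneous sums.

Put $s_1=t_1$. Suppose that $s_n\equiv\text{unit}\cdot t_n\pmod{I_{n-1}}$ has been chosen. By (4), we can choose a homogeneous $s_{n+1}$ such that $r_n\in J$. For weight reasons,
$$r_n=c\,w_{n+1}+\sum_{i=2}^nc_iw_i\qquad\text{with } c\in\mathbb Z_{(p)},\ c_i\in P.$$

Modulo $pP+I_{n-1}$, the elements $w_2,\dots,w_n$ vanish, while $r_n$ is a nonzero polynomial in $v$ and $t_n$. Hence $c$ is a unit.

Modulo $I_n$, the same equation reads $p\,s_{n+1}\equiv\text{unit}\cdot p\,t_{n+1}$. Since $P/I_n$ is torsion-free, $s_{n+1}\equiv\text{unit}\cdot t_{n+1}\pmod{I_n}$. This completes the induction.

The substitutions $(t_n)\mapsto(s_n)$ and $(w_{n+1})\mapsto(r_n)$ are both triangular with units on the diagonal. The first is thus a change of polynomial generators, and the second induces an isomorphism of Koszul complexes. ∎

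## 5. The change of basis

By Lemmas 3 and 4, $\Phi(L\wedge L)$ is the complex
$$K=R[s_1,s_2,\dots]\otimes\Lambda(z_1,z_2,\dots),\qquad d=p\,\partial_0-v\,\partial_1 .$$
Here the $z_n$ have homological degree $1$, and $\partial_0,\partial_1$ are the $P$-linear derivations with
$$\partial_0z_n=s_{n+1},\qquad \partial_1z_n=s_n^p-v^{p^n-1}s_n .$$
They square to zero and anticommute.

In this section, *degree* means weight divided by $p-1$. Thus
$$\deg v=1,\qquad \deg s_n=1+p+\dots+p^{n-1},\qquad \deg z_n=\deg s_{n+1}.$$
The operator $\partial_0$ preserves degree, and $\partial_1$ lowers it by one.

**Proposition 5.** *The complex $K$ is a direct sum of free resolutions of the modules $\mathfrak m^{\nu_p(k!)}\{k\}$, one for each $k\ge0$, and of shifted Koszul complexes on $(p,v)$.*

*Proof.* The free $R$-module $K$ vanishes in negative degrees and has finite rank over $\mathbb Z_{(p)}$ in each degree. By Nakayama's lemma, homogeneous elements form an $R$-basis of $K$ as soon as their images form a basis of $\bar K=K/\mathfrak mK$. We construct such a basis in two steps.

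**Step 1: the ideals.** Let $\mu$ be a monomial in $v,s_1,s_2,\dots$ that is not a power of $s_1$. Define $\delta\mu\in P$ and $\sigma\mu\in K$ as follows.

- If $\mu=v\mu'$, put $\delta\mu=p\mu'$ and $\sigma\mu=0$.
- Otherwise write $\mu=s_{n+1}\mu'$ with $n\ge1$ maximal. Put $\delta\mu=(s_n^p-v^{p^n-1}s_n)\mu'$ and $\sigma\mu=z_n\mu'$.

Extend both operations $\mathbb Z_{(p)}$-linearly. In either case,
$$d(\sigma\mu)=p\mu-v\,\delta\mu .\tag{5}$$

Define the *size* of a monomial additively, giving $v$ size $0$ and $s_n$ size $p^{n-1}$. Then $\delta$ lowers degree by one and does not increase size. A power of $s_1$ has size equal to its degree. So $\delta$ and $\sigma$ are defined on every monomial whose degree exceeds its size.

Let $k=\sum_{n\geq0} k_np^n$ be the base-$p$ expansion of $k$. Put $\nu=\nu_p(k!)$ and
$$m_k=\prod_{n\ge0} s_{n+1}^{k_n}.$$
This monomial has size $k$. By Legendre's formula $\nu=\sum_{i\ge1}\lfloor k/p^i\rfloor$, it has degree $k+\nu$. We may therefore apply $\delta$ to it $\nu$ times, and define
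$$x_{k,i}=\delta^{\nu-i}m_k\quad(0\le i\le\nu),\qquad y_{k,i}=\sigma x_{k,i}\quad(1\le i\le\nu).$$
These elements have degree $k+i$. By (5), they satisfy the relations of (3):
$$dy_{k,i}=p\,x_{k,i}-v\,x_{k,i-1}.\tag{6}$$

Both $\delta$ and $\sigma$ send multiples of $p$ or $v$ into $\mathfrak mK$. Modulo $\mathfrak m$, then, $\delta$ simply replaces one factor $s_{n+1}$ by $s_n^p$. For example, when $p=2$ and $k=4$ it produces the sequence $s_3,\ s_2^2,\ s_1^2s_2,\ s_1^4$. In general, $\bar x_{k,i}\in\bar K$ is a monomial of size $k$ and degree $k+i$, and
$$\partial_0\bar y_{k,i}=\bar x_{k,i},\qquad \partial_1\bar y_{k,i}=\bar x_{k,i-1},\qquad \bar x_{k,0}=s_1^k,\qquad \bar x_{k,\nu}=m_k .\tag{7}$$
The third equation holds because $s_1^k$ is the only monomial of size and degree $k$.

The monomials $\bar x_{k,i}$ are distinct. By the first equation of (7), all the $\bar x_{k,i}$ and $\bar y_{k,i}$ are linearly independent. Let $Z\subset\bar K$ be their span.

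**Step 2: the complement.** The complex $(\bar K,\partial_0)$ is the Koszul complex on the regular sequence $s_2,s_3,\dots$, so its homology has basis $\{s_1^k\}$. The complex $(\bar K,\partial_1)$ is the Koszul complex on $s_1^p,s_2^p,\dots$, so its homology has basis $\{m_k\}$. By (7), the two homologies of $Z$ have these same bases. Hence $W=\bar K/Z$ is acyclic for both $\partial_0$ and $\partial_1$.

Let $B=\ker\partial_0=\operatorname{im}\partial_0\subset W$. The exact sequence
$$0\to B\to W\xrightarrow{\ \partial_0\ }B\to0$$
commutes with $\partial_1$ up to sign. Since $W$ is $\partial_1$-acyclic, the connecting map is a bijection from the homology of $(B,\partial_1)$ to itself that lowers degree by one. Degrees are bounded below, so this homology is zero.

Consequently $B$ has a homogeneous basis of the form $\{\beta_\alpha,\partial_1\beta_\alpha\}_\alpha$. Choose homogeneous $g_\alpha\in K$ such that $\partial_0g_\alpha$ maps to $\beta_\alpha$. By the exact sequence, the elements
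$$g_\alpha,\quad\partial_0g_\alpha,\quad\partial_1g_\alpha,\quad\partial_0\partial_1g_\alpha\tag{8}$$
map to a basis of $W$. Together with the $x_{k,i}$ and $y_{k,i}$, they therefore form an $R$-basis of $K$.

For each $k$, equation (6) shows that the $x_{k,i}$ and $y_{k,i}$ span the standard resolution of $\mathfrak m^{\nu_p(k!)}\{k\}$. For each $g=g_\alpha$ we have
$$dg=p\,\partial_0g-v\,\partial_1g,\qquad d(\partial_0g)=v\,\partial_0\partial_1g,\qquad d(\partial_1g)=p\,\partial_0\partial_1g .$$
So the four elements (8) span a shifted Koszul complex on $(p,v)$. ∎

## 6. Proof of the theorem

### The splitting

Proposition 5 gives an equivalence
$$\bigoplus_{k\ge0}\mathfrak m^{\nu_p(k!)}\{k\}\ \oplus\ \bigoplus_\alpha\Sigma^{j_\alpha}\mathbb F_p\{k_\alpha\}\ \xrightarrow{\ \simeq\ }\ \Phi(L\wedge L),$$
with all $j_\alpha\ge0$. By Lemma 3, both parts of Lemma 2 apply to $X=L\wedge L$. Lifting one summand at a time gives an $L$-module map
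$$\bigvee_{k\ge0}L_{\nu_p(k!)}\{k\}\ \vee\ \bigvee_\alpha\Sigma^{j_\alpha}H\{k_\alpha\}\ \longrightarrow\ L\wedge L .$$
It is an equivalence by Lemma 1(b).

### The $L_n$ are the Adams covers

Recall that an $H$-Adams resolution of $Y_0$ consists of cofiber sequences $Y_{n+1}\to Y_n\to Q_n$, where $Q_n$ is a wedge of shifts of $H$ and $H\wedge Y_n\to H\wedge Q_n$ is a split monomorphism of $H$-modules. In particular, $Y_n\to Q_n$ is injective in homology and surjective in cohomology.

The resolution is *minimal* if no matrix entry of any $Q_n\to\Sigma Q_{n+1}$ is an equivalence. Its terms $Y_n$ are then the Adams covers. As in topology, they are well defined because two minimal generating sets of $H^{**}Y_n$ differ by an invertible matrix of Steenrod operations.

**The tower.** We have $L_0=L$. Put $Q_n=\bigvee_{i=0}^nH\{i\}$, so that $\Phi Q_n\simeq\mathfrak m^n/\mathfrak m^{n+1}$. By Lemma 2(a), the quotient map $\mathfrak m^n\to\mathfrak m^n/\mathfrak m^{n+1}$ lifts to a map $q_n:L_n\to Q_n$. This map is surjective on $\pi_0$, so its fiber is connective, with chain complex $\mathfrak m^{n+1}$. By Lemmas 2(a) and 1(b), the fiber is $L_{n+1}$. We obtain cofiber sequences
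$$L_{n+1}\to L_n\xrightarrow{\ q_n\ }Q_n .\tag{9}$$

**The map $H\wedge_Lq_n$ splits.** Since $p$ and $v$ vanish in $\pi_0H$, applying $H\wedge_L-$ to the terms of (9) gives wedges of $2n+3$, $2n+1$ and $4n+4$ shifts of $H$, respectively. Now apply $h_*\Phi$, which has one basis vector for each wedge summand. If the map induced by $q_n$ has rank $\rho$, the long exact sequence gives
$$2n+3=(2n+1-\rho)+(4n+4-\rho).$$
Hence $\rho=2n+1$. The composite of $H\wedge_Lq_n$ with the projection onto a suitable set of $2n+1$ summands is therefore an equivalence, by Lemma 1(b). So $H\wedge_Lq_n$ has a retraction. It follows that the unit map $u:L_n\to H\wedge_LL_n$ factors through $q_n$.

**The map $H\wedge q_n$ splits.** Regard $A=H\wedge L$ as an $L$-algebra through its right factor. Both $p$ and $v$ map to zero in $\pi_0A$, since they already vanish in $\pi_0(H\wedge M)$ by (C). Hence
$$A\to A\wedge_LH=A/p\wedge_AA/v$$
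is a split monomorphism of $A$-modules. Applying $-\wedge_LL_n$ shows that $H\wedge u$ is a split monomorphism. Since $u$ factors through $q_n$, so is $H\wedge q_n$. Thus (9) is an Adams resolution.

**Minimality.** Each entry $H\{i\}\to\Sigma H\{j\}$ of $Q_n\to\Sigma Q_{n+1}$ has a source with $\pi_0\ne0$ and a target with $\pi_0=0$. So no entry is an equivalence.

Therefore $L_n\simeq L^{\langle n\rangle}$, and the theorem is proved. ∎
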